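\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Cutoff and dual lattices for random walks on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk on a finite abelian group $G$ with $k$ generators is a walk on $\Z^k$ observed modulo a lattice of relations. We show that when $k=O(\log|G|)$, the short vectors of the dual lattice decide whether the walk has total variation cutoff. In this range, Peres' product condition is necessary and sufficient for cutoff, and high multiplicity of the second eigenvalue forces cutoff, as Diaconis predicted. The walk need not be reversible, and time may be discrete or continuous. The range is optimal: the product condition ceases to be sufficient as soon as $k/\log|G|$ may tend to infinity, however slowly. As an application, the abelian sandpile chain has cutoff on every growing sequence of vertex-transitive graphs of degree at least three, and on random regular graphs.
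\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $G$ be a nontrivial finite abelian group generated by a list $s_1,\ldots,s_k$. The list may contain repetitions and need not be closed under negation. The \emph{random walk} on $G$ starts at $0$, and at each step adds a uniformly chosen member of the list. Steps occur at integer times (\emph{discrete time}) or at the points of a rate one Poisson process (\emph{continuous time}). In discrete time we assume that the walk is aperiodic. Our statements apply to both versions unless we say otherwise.

Write $p_t$ for the law of the walk at time $t$, and $d(t)$ for its total variation distance from the uniform distribution. Put
\[ \tmix(\e)=\min\{t : d(t)\le\e\},\qquad \tmix=\tmix(1/4). \]
A sequence of walks has \emph{cutoff} if $\tmix(\e)/\tmix(1-\e)\to1$ for every $\e\in(0,1/4]$.

Which sequences have cutoff? Two answers have been proposed. Diaconis \cite{D96} suggested that cutoff is caused by high multiplicity of the second eigenvalue. Peres suggested the \emph{product condition} $\tmix/\trel\to\infty$, where $\trel$ is the inverse spectral gap. The product condition is necessary, but an example of Pak shows that it is not always sufficient, even on abelian groups (see \cite{CSC} and \cite[Ch.~18]{LP}). We determine the range of $k$ in which it is sufficient, and in that range we reduce it to a property of a lattice.

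The lattice enters as in the work of Jerison, Levine and Pike \cite{JLP} on sandpiles. We have $G\cong\Z^k/\Lambda$, where
\[ \Lambda=\Big\{n\in\Z^k : \sum_i n_is_i=0\Big\}. \]
Call $x\in\R^k$ a \emph{lift} of a character $\chi$ of $G$ if $\chi(s_j)=e^{2\pi i x_j}$ for all $j$. The lifts of all the characters make up the dual lattice $\Lambda^*$. Define the \emph{length} of $\chi$ by
\[
\ell(\chi)=\min_x\|x\|_2 \quad\text{(continuous time)},\qquad
\ell(\chi)=\min_{x}\min_{c\in\R}\|x-c\one\|_2\quad\text{(discrete time)},
\]
where $x$ runs over the lifts of $\chi$. List the lengths of the nontrivial characters as $\ell_1\le\ell_2\le\cdots$. The \emph{reduced smoothing parameter} is the number $\eta>0$ such that
\[ \sum_j e^{-\pi\eta^2\ell_j^2}=\frac12 . \]
This is a variant of the smoothing parameter of Micciancio and Regev \cite{MR}, in which each character is counted only once.

\begin{theorem}\label{t.main}
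Consider a sequence of random walks on abelian groups with $|G|\to\infty$ and $k=O(\log|G|)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The sequence has cutoff.
\item[(ii)] $\tmix/\trel\to\infty$.
\item[(iii)] $\eta\,\ell_1\to\infty$; equivalently, $\max_j\,(\ell_1/\ell_j)^2\log(j+1)\to\infty$.
\end{enumerate}
\end{theorem}

Condition (iii) does not notice bounded changes in the lengths. In the setting of the theorem, cutoff is therefore unaffected by repeating each generator a bounded number of times or, in continuous time, by adjoining the negatives of the generators. Condition (iii) also confirms Diaconis' prediction.

\begin{corollary}\label{c.mult}
In the setting of Theorem~\ref{t.main}, suppose that for some fixed $R$ the number of characters with $\ell(\chi)\le R\ell_1$ tends to infinity. Then there is cutoff. In particular, there is cutoff if the multiplicity of the eigenvalue that attains the spectral gap tends to infinity.
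\end{corollary}

The hypothesis on $k$ cannot be weakened.

\begin{theorem}\label{t.sharp}
Let $\omega(N)\to\infty$ as $N\to\infty$. There is a sequence of simple Cayley graphs of groups $G=\F_2^m$, of degree $k\le\omega(|G|)\log|G|$, whose random walks satisfy \emph{(ii)} and \emph{(iii)} but have no cutoff.
\end{theorem}

Theorem~\ref{t.main} comes from two estimates that hold for every $k$.

\begin{theorem}\label{t.quant}
For every random walk on a finite abelian group and every $\e\in(0,1/4]$,
\begin{equation}\label{e.window}
\tmix(\e)-\tmix(1-\e)\le C_\e\sqrt{\trel\,(\tmix+k)}.
\end{equation}
Moreover,
\begin{equation}\label{e.order}
c\,\tmix\le k\eta^2\le C\,(\tmix+k).
\end{equation}
Here $c,C>0$ are absolute constants, and $C_\e$ depends only on $\e$.
\end{theorem}

These results detect cutoff without finding its exact location, which \eqref{e.order} gives only up to a constant factor. This lets us treat chains whose eigenvalues are not known.

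\begin{theorem}\label{t.sandpile}
Let $\Gamma$ run through a sequence of connected simple graphs on $n\to\infty$ vertices. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Each $\Gamma$ is vertex-transitive of degree at least $3$.
\item[(b)] Each $\Gamma$ is $3$-edge-connected, and its least positive Laplacian eigenvalue is at least $\alpha$ times its maximum degree, for a fixed $\alpha>0$.
\end{enumerate}
Then the discrete time sandpile chain on the recurrent states of $\Gamma$ has cutoff, with a window of order at most $\tmix/\sqrt{\log n}$.
\end{theorem}

\subsection{Trading time for integrability}

The smoothing parameter measures distance to equilibrium in $L^2$, whereas cutoff is a statement in $L^1$. Our main tool passes from one to the other. The R\'enyi entropy of order $q$ of a probability distribution $p$ is
\[ H_q(p)=\frac1{1-q}\log\sum_x p(x)^q , \]
and $H_1$ is the Shannon entropy. For fixed $p$ it decreases in $q$. We show that this decrease can be repaid by running the walk a little longer.

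\begin{theorem}\label{t.renyi}
There is an absolute constant $C_0$ with the following property. For the continuous time walk on any finite abelian group, and $\frac12\le q\le q'\le2$,
\[ H_{q'}(p_{t'})\ge H_q(p_t)\qquad\text{whenever}\quad t'+k\ge e^{C_0(q'-q)}(t+k). \]
\end{theorem}

Taking $q=1/2$ and $q'=2$ leads to \eqref{e.order}. Taking $q$ just below $q'=1$ leads to \eqref{e.window}.

\subsection{Related work}

We take from \cite{JLP} the correspondence between eigenvalues and dual vectors, in its discrete and continuous time forms, and the use of a Gaussian sum over dual vectors to bound mixing. The first inequality of \eqref{e.order} is their argument. They proved cutoff for the sandpile chain on the complete graph. Hough, Jerison and Levine \cite{HJL} proved it on the square torus, and Hough and Son \cite{HS} on periodic tilings. Unlike Theorem~\ref{t.sandpile}, those papers identify the cutoff time.

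The product condition characterizes $L^p$ cutoff for $p>1$, by Chen and Saloff-Coste \cite{CSC}. In total variation, Hough \cite{H17} treated symmetric walks on $\Z/p\Z$ with at most about $\log p/\log\log p$ generators, by comparison with a Gaussian on $\R^k/\Lambda$. Hermon and Olesker-Taylor \cite{HOT} proved cutoff for random generators in a wide range of abelian groups.

The closest general results come from Salez's entropy method. For symmetric generators, \cite{S24} gives cutoff when $\tmix\gg(\trel\log k)^2$. The varentropy bound of Hermon, Huang, Pedrotti and Salez \cite{HHPS} gives it when $\tmix\gg\sqrt k\,\trel$. Salez \cite{S25} showed that the product condition suffices for diffusions of nonnegative curvature, using a differential inequality between varentropy and entropy. Pedrotti and Salez \cite{PS} extended that inequality to discrete chains at the cost of a factor $\log k$, and deduced a criterion in terms of the modified log-Sobolev constant. The factor matters: for sandpiles on tori or on bounded degree expanders, $\tmix/\trel$ is itself of order $\log k$.

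The case $q=1$ of our inequality \eqref{e.pde} is the inequality of \cite{S25,PS}, with $t\log k$ replaced by $t+k$. The passage from bounded entropy to mixing in Section~\ref{s.cutoff} is from \cite{S24}. Moving the exponent along with time goes back to Gross \cite{G75}; see \cite{BBG} for versions for diffusion kernels. The new step is the two-sided bound \eqref{e.weights}, which removes the need for any Lipschitz estimate on $\log p_t$.

\subsection{Outline}

Section~\ref{s.lattice} relates eigenvalues to the dual lattice and collects elementary bounds on mixing. Section~\ref{s.renyi} proves Theorem~\ref{t.renyi} and can be read on its own. Section~\ref{s.cutoff} deduces Theorems~\ref{t.quant} and~\ref{t.main}. Section~\ref{s.examples} contains the examples, including Theorems~\ref{t.sharp} and~\ref{t.sandpile}.

\subsection{Notation}

Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $\nu_\lambda(n)=e^{-\lambda}\lambda^n/n!$ for the Poisson distribution. For a positive integer $t$, we use the classical facts that $t$ is a median of $\nu_t$ and that $\max_n\nu_t(n)\le t^{-1/2}$.

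\section{The Walk and its Dual Lattice}\label{s.lattice}

In continuous time, the position of the walk at time $t$ is $\sum_iN_is_i$, where $N_1,\ldots,N_k$ are independent with law $\nu_{t/k}$. Thus the walk is a product measure on $\Z^k$ reduced modulo $\Lambda$. This section reads off two consequences: a description of the spectrum and a volume bound.

\subsection{Spectral properties}

The characters form an orthonormal basis of eigenfunctions, with eigenvalues $\widehat\mu(\chi)=\frac1k\sum_i\chi(s_i)$. Define
\[
\gamma(\chi)=1-\operatorname{Re}\widehat\mu(\chi)\quad\text{(continuous time)},\qquad
\gamma(\chi)=1-|\widehat\mu(\chi)|\quad\text{(discrete time)}.
\]
The Fourier coefficient $\widehat{p_t}(\chi)$ has modulus $e^{-t\gamma(\chi)}$ in continuous time and $(1-\gamma(\chi))^t$ in discrete time. List the values of $\gamma$ on nontrivial characters as $\gamma_1\le\gamma_2\le\cdots$, and put
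\[ \trel=\frac1{\gamma_1},\qquad t_*=\max_j\frac{\log(j+1)}{\gamma_j}. \]
Note that $\trel\ge1/2$. The first claim of the next lemma is proved for sandpile groups in \cite[\S3]{JLP}, by the same argument.

\begin{lemma}\label{l.dual}
Every character satisfies $8\ell(\chi)^2/k\le\gamma(\chi)\le2\pi^2\ell(\chi)^2/k$. Consequently
\[ \trel\asymp\frac k{\ell_1^2},\qquad t_*\asymp k\max_j\frac{\log(j+1)}{\ell_j^2}\asymp k\eta^2 . \]
\end{lemma}

\begin{proof}
For any lift $x$, the number $\gamma(\chi)$ is the value of $\frac1k\sum_j(1-\cos2\pi(x_j-c))$ at $c=0$ in continuous time, and its minimum over $c$ in discrete time. For each $c$ we can choose the lift with all $|x_j-c|\le1/2$. The first claim follows from $8u^2\le1-\cos2\pi u\le2\pi^2u^2$ for $|u|\le1/2$. The same bounds then hold between $\gamma_j$ and $\ell_j$.

Let $M=\max_j\log(j+1)/\ell_j^2$. The definition of $\eta$ gives $je^{-\pi\eta^2\ell_j^2}\le1/2$ for every $j$, so $\pi\eta^2\ge M$. Since $\sum_je^{-3M\ell_j^2}\le\sum_{j\ge1}(j+1)^{-3}<1/2$, we also have $\pi\eta^2\le3M$.
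\end{proof}

\subsection{Mixing times}

Besides $d(t)$, we use the relative entropy and the squared $L^2$ norm of the density:
\[
K(t)=\log|G|-H_1(p_t),\qquad
L(t)=|G|\sum_xp_t(x)^2=1+\sum_{\chi\ne1}|\widehat{p_t}(\chi)|^2 .
\]
All three are nonincreasing in $t$, by convexity. Recall also that
\begin{equation}\label{e.overlap}
1-d(t)=\sum_x\min\{p_t(x),1/|G|\}.
\end{equation}

\begin{lemma}\label{l.basic}
We have $\tmix\le4t_*$, and $\tmix(\e)\ge(\trel-1)\log(1/2\e)$ for $\e<1/2$.
\end{lemma}

\begin{proof}
If $t\ge2t_*$ then $4d(t)^2\le L(t)-1\le\sum_{j\ge1}(j+1)^{-4}<1/4$. Rounding $t$ up costs at most $1$, and in discrete time $t_*\ge\log2>1/2$. The lower bound follows from $|\widehat{p_t}(\chi)|\le2d(t)$ for $\chi\neq1$, together with $-\log(1-\gamma)\le\gamma/(1-\gamma)$.
\end{proof}

The next lemma is where the hypothesis $k=O(\log|G|)$ will be used.

\begin{lemma}\label{l.volume}
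For all $\lambda>0$,
\begin{equation}\label{e.poisson}
\Big(\sum_n\sqrt{\nu_\lambda(n)}\Big)^2\le1+12\sqrt\lambda .
\end{equation}
If $|G|\ge8$, then
\[ \tmix\ge\frac k{144}\Big((|G|/8)^{1/k}-1\Big)^2\ge\frac{\log^2(|G|/8)}{144\,k}. \]
\end{lemma}

\begin{proof}
For $\lambda\le1$, the sum in \eqref{e.poisson} is at most $1+\sqrt\lambda\sum_{n\ge1}(n!)^{-1/2}\le1+2.5\sqrt\lambda$. For $\lambda\ge1$, Cauchy--Schwarz with the weights $1+(n-\lambda)^2/\lambda$ bounds its square by $2(1+\pi\sqrt\lambda)$. Both cases give \eqref{e.poisson}.

Let $t=\tmix$, and let $p$ be the law of the \emph{continuous} time walk at time $t$. We claim that $\sum_x\min\{p(x),1/|G|\}\ge3/8$. In continuous time this follows from \eqref{e.overlap}. In discrete time, $p$ is a mixture of the laws $p_j$ with weights $\nu_t(j)$. At least half of the weight lies on $j\ge t$, so the claim follows by concavity.

Since $p$ is an image of the product measure $\nu_{t/k}^{\otimes k}$, and the square root is subadditive,
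\[ \frac9{64}\le\frac1{|G|}\Big(\sum_x\sqrt{p(x)}\Big)^2\le\frac{(1+12\sqrt{t/k})^k}{|G|}. \]
Rearranging proves the lemma.
\end{proof}

\section{R\'enyi Entropies}\label{s.renyi}

This section proves Theorem~\ref{t.renyi}. We compare the derivatives of the entropy in $q$ and in time with the same Dirichlet form.

It is convenient to measure time by $\lambda=t/k$. For $\lambda>0$, let $p$ be the law of $X=\sum_iN_is_i$, where the $N_i$ are independent with law $\nu_\lambda$. Then $p$ is strictly positive, so $H=H_q(p)$ is a smooth function of $(q,\lambda)$. We will prove that
\begin{equation}\label{e.pde}
-\frac{\partial H}{\partial q}\le C_0(\lambda+1)\frac{\partial H}{\partial\lambda}\qquad(\tfrac12\le q\le2).
\end{equation}
By continuity we may assume that $q\ne1$. Throughout the section,
\[
\theta=q-1,\qquad Z=\sum_xp(x)^q,\qquad
\mathcal E(s)=\sum_x\big(p(x+s)^{q/2}-p(x)^{q/2}\big)^2 .
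\]
The triangle inequality in $\ell^2(G)$ gives $\mathcal E(js)\le j^2\mathcal E(s)$ for integers $j\ge1$.

\subsection{The derivative in time}

\begin{lemma}\label{l.time}
$\displaystyle\frac{\partial H}{\partial\lambda}\ge\frac1Z\sum_i\mathcal E(s_i)$.
\end{lemma}

\begin{proof}
We have $H=-\theta^{-1}\log Z$ and $\partial_\lambda p(x)=\sum_i(p(x-s_i)-p(x))$. Abbreviate $a=p(x)$ and $b=p(x+s_i)$. Since $\sum_xa^q=\sum_xb^q$,
\[
Z\frac{\partial H}{\partial\lambda}=\sum_{i,x}\frac{q(a^q-ab^\theta)}\theta=\sum_{i,x}\frac{a^q+\theta b^q-qab^\theta}\theta .
\]
The last summand equals $\int_b^aqu^{q-1}(a/u-1)\,du$. On the other hand,
\[ (a^{q/2}-b^{q/2})^2=\int_b^aqu^{q-1}\big((a/u)^{q/2}-1\big)\,du . \]
Because $0<q/2\le1$, the second integrand has the same sign as the first and no larger absolute value. So the first integral is at least the second.
\end{proof}

\subsection{The derivative in the exponent}

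We need one elementary inequality.

\begin{lemma}\label{l.elem}
For $a,b>0$, $0<\delta\le1$ and $\frac12\le q\le2$,
\[
\min\{\delta a,b\}\,(b^\theta-a^\theta)(\log b^\theta-\log a^\theta)\le16\,\theta^2\delta^{1/4}\,(b^{q/2}-a^{q/2})^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity take $a=1$ and $b=e^y$. By the mean value theorem, the left side is at most
\[ \theta^2y^2\min\{\delta,e^y\}\max\{1,e^{\theta y}\}. \]
We use the inequality $(e^z-1)^2\ge z^2e^z$, valid for all real $z$.

If $y\ge0$, then $\max\{1,e^{\theta y}\}\le e^{qy/2}$, because $\theta\le q/2$. Also $\min\{\delta,e^y\}\le\delta^{1/4}$ and $(e^{qy/2}-1)^2\ge y^2e^{qy/2}/16$. This proves the claim in this case.

If $y<0$, then $\min\{\delta,e^y\}\le\delta^{1/4}e^{3y/4}$ and $\max\{1,e^{\theta y}\}\le e^{-y/2}$. The left side is then at most $\theta^2\delta^{1/4}y^2e^{y/4}$, while
\[ (e^{qy/2}-1)^2\ge(e^{y/4}-1)^2\ge y^2e^{y/4}/16. \qedhere \]
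\end{proof}

\begin{lemma}\label{l.exponent}
With $C_0=16\sum_{j\ge1}j^2(j!)^{-1/4}$, we have
\[ -\frac{\partial H}{\partial q}\le\frac{C_0(\lambda+1)}Z\sum_i\mathcal E(s_i). \]
\end{lemma}

\begin{proof}
For a positive random variable $F$, write $\Ent F=\EE[F\log F]-\EE F\log\EE F$. Put $g=p^\theta$, so that $\EE g(X)=Z$. Differentiating $H=-\theta^{-1}\log Z$ gives
\begin{equation}\label{e.dq}
-\frac{\partial H}{\partial q}=\frac{\Ent g(X)}{\theta^2Z}.
\end{equation}

Let $m=\lceil\lambda\rceil$, and split each $N_i$ into a sum of $m$ independent variables with law $\nu=\nu_{\lambda/m}$. Since $\lambda/m\le1$, we have $\nu(n)\le1/n!$. Now $X$ is a function of $km$ independent variables. By subadditivity of entropy \cite[Theorem~4.10]{BLM}, $\Ent g(X)$ is at most the sum, over these variables, of the expected entropy in that variable with the others held fixed.

Consider one such variable $N$, attached to the generator $s$. Write $X=Y+Ns$, with $Y$ independent of $N$. Jensen's inequality gives $\Ent F\le\operatorname{Cov}(F,\log F)$. Expand this covariance, conditionally on $Y$, as a sum over pairs of values $n<n+j$ of $N$. The contribution of $N$ is then at most
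\begin{equation}\label{e.pairs}
\sum_{j\ge1}\sum_xw_j(x)\,\big(g(x+js)-g(x)\big)\big(\log g(x+js)-\log g(x)\big),
\end{equation}
where
\[ w_j(x)=\sum_{n\ge0}\PP(Y=x-ns)\,\nu(n)\,\nu(n+j). \]

The weight $w_j(x)$ is controlled by $p$ at both ends of the jump from $x$ to $x+js$. Indeed $p(x)=\sum_n\PP(Y=x-ns)\nu(n)$, so the bound $\nu(n+j)\le1/j!$ gives $w_j(x)\le p(x)/j!$. The bound $\nu(n)\le1$ instead leaves part of the corresponding sum for $p(x+js)$. Thus
\begin{equation}\label{e.weights}
w_j(x)\le\min\{p(x)/j!,\;p(x+js)\}.
\end{equation}
By Lemma~\ref{l.elem} with $\delta=1/j!$, the sum \eqref{e.pairs} is at most
\[ 16\theta^2\sum_{j\ge1}(j!)^{-1/4}\mathcal E(js)\le C_0\theta^2\mathcal E(s). \]
Each generator has $m\le\lambda+1$ variables attached to it. Sum over all the variables and use \eqref{e.dq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.renyi}]
The case $t=0$ is trivial, since entropies are nonnegative. Lemmas~\ref{l.time} and~\ref{l.exponent} give \eqref{e.pde}. Hence $H$ is nondecreasing in $q$ along each curve on which $\lambda+1$ is proportional to $e^{C_0q}$. It is also nondecreasing in $\lambda$, by Lemma~\ref{l.time}. As $\lambda+1=(t+k)/k$, the theorem follows.
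\end{proof}

\section{Cutoff}\label{s.cutoff}

We now show that a walk which has only begun to mix soon has small entropy deficit, and a little later has bounded $L^2$ norm. To handle discrete time, we record the number of steps as an extra coordinate.

\subsection{From overlap to entropy}

\begin{prop}\label{p.transfer}
Suppose that $d(t)\le1-\e$ with $0<\e<1$, and let $0<\theta\le1/2$.
\begin{enumerate}
\item[(a)] $K(t')\le C\theta^{-1}\log(2/\e)$ for some $t'\le t+C\theta(t+k)+C$.
\item[(b)] $L(t'')\le C\e^{-2}$ for some $t''\le C(t+k)$.
\end{enumerate}
\end{prop}

\begin{proof}
For every time $u\ge t$, formula \eqref{e.overlap} gives
\begin{equation}\label{e.start}
\sum_xp_u(x)^{1-\theta}\ge|G|^\theta\sum_x\min\{p_u(x),1/|G|\}\ge\e|G|^\theta .
\end{equation}

\emph{Continuous time.} Inequality \eqref{e.start} says that $H_{1-\theta}(p_t)\ge\log|G|-\theta^{-1}\log(1/\e)$. Theorem~\ref{t.renyi} with $(q,q')=(1-\theta,1)$ gives (a). With $(q,q')=(1/2,2)$ it gives (b), because $L=|G|e^{-H_2}$.

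\emph{Discrete time.} Consider the continuous time walk on $G\times\Z$ with generators $(s_i,1)$. Its law at time $u$ is
\[ \widetilde p_u(x,j)=\nu_u(j)\,p_j(x). \]
Theorem~\ref{t.renyi} holds for this walk. To see this, apply it to the subgroup of $G\times\Z/M\Z$ generated by the $(s_i,1)$, and let $M\to\infty$. The entropies converge because $\nu_u(j)$ decays superexponentially in $j$.

Put $t_0=t+\lceil\theta k\rceil$. The distribution $\nu_{t_0}$ gives mass at least $1/2$ to $j\ge t_0$, and $\nu_{t_0}(j)^{-\theta}\ge t_0^{\theta/2}$ for every $j$. So \eqref{e.start} yields
\begin{equation}\label{e.start2}
H_{1-\theta}(\widetilde p_{t_0})\ge\log\big(|G|\sqrt{t_0}\big)-\theta^{-1}\log(2/\e).
\end{equation}

Let $t'$ be the least integer with $t'+k\ge e^{C_0\theta}(t_0+k)$. It obeys the bound in (a). Also $t'\le Ct_0$, since $t_0\ge\max\{1,\theta k\}$. By Theorem~\ref{t.renyi}, $H_1(\widetilde p_{t'})$ is at least the right side of \eqref{e.start2}. On the other hand,
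\[ H_1(\widetilde p_{t'})=H_1(\nu_{t'})+\log|G|-\sum_j\nu_{t'}(j)K(j), \]
and $H_1(\nu_{t'})\le H_{1/2}(\nu_{t'})\le\log(13\sqrt{t'})$ by \eqref{e.poisson}. Therefore
\[ \sum_j\nu_{t'}(j)K(j)\le\theta^{-1}\log(2/\e)+C . \]
The left side is at least $K(t')/2$, because $K$ is nonnegative and nonincreasing. This proves (a).

For (b), take $\theta=1/2$, and let $t''$ be the least integer with $t''+k\ge e^{3C_0/2}(t_0+k)$. Then $t''\le Ct_0\le C(t+k)$. Theorem~\ref{t.renyi} and \eqref{e.start2} give
\[ \sum_j\nu_{t''}(j)^2L(j)=|G|e^{-H_2(\widetilde p_{t''})}\le\frac4{\e^2\sqrt{t_0}} . \]
By Chebyshev's inequality, $\nu_{t''}$ gives mass at least $1/4$ to $[t''-2\sqrt{t''},t'']$. By Cauchy--Schwarz, $\sum_{j\le t''}\nu_{t''}(j)^2\ge c/\sqrt{t''}$. As $L$ is nonincreasing, $L(t'')\le C\e^{-2}$.
\end{proof}

\subsection{The window and the mixing time}

\begin{proof}[Proof of Theorem~\ref{t.quant}]
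We begin with \eqref{e.window}. Apply Proposition~\ref{p.transfer}(a) at $t=\tmix(1-\e)\le\tmix$, and let $f=|G|p_{t'}$. Since $z\log z\ge-1$ for $z\geq0$, the mean of $(\log f)^+$ under $p_{t'}$ is at most $K(t')+1$.

Set $y=2(K(t')+1)/\e$, and write $f=f_1+f_2$ with $f_1=f\,1\{f\le e^y\}$. By Markov's inequality, $f_2$ has mean at most $\e/2$ under the uniform distribution. Under the same distribution, $f_1$ has $L^2$ norm at most $e^{y/2}$. By Parseval's identity, running the walk for a further time $u$ contracts functions of mean zero by a factor $e^{-u\gamma_1}$ in $L^2$. Hence
\[ d(t'+u)\le\frac\e2+\frac12e^{y/2-u/\trel}. \]
This is at most $\e$ for $u=\lceil\trel(y/2+\log(1/\e))\rceil\le C_\e\trel/\theta$. We have shown that for all $0<\theta\le1/2$,
\[ \tmix(\e)-\tmix(1-\e)\le C\theta(\tmix+k)+C_\e\,\trel/\theta . \]
Lemma~\ref{l.basic} gives $\trel\le2(\tmix+k)$. So we may take $\theta=\frac14\sqrt{\trel/(\tmix+k)}$, which proves \eqref{e.window}.

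The first inequality of \eqref{e.order} follows from Lemmas~\ref{l.dual} and~\ref{l.basic}. For the second, it suffices to prove that $t_*\le C(\tmix+k)$. By Proposition~\ref{p.transfer}(b) there is $T\le C(\tmix+k)$ with $L(T)\le C$.

In continuous time, or if $\gamma_j\le1/2$, this gives $je^{-4T\gamma_j}\le C$. Then
\[ \frac{\log(j+1)}{\gamma_j}\le4T+C\trel\le C(\tmix+k). \]
In discrete time, if $\gamma_j>1/2$ then $\log(j+1)/\gamma_j\le2\log|G|$. Now $p_T$ is supported on at most $\binom{T+k-1}T\le2^{T+k}$ points, so $L(T)\ge|G|2^{-T-k}$. Hence $\log|G|\le T+k+C$, and the same bound holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} and Corollary~\ref{c.mult}]
Since $k=O(\log|G|)$ and $|G|\to\infty$, Lemma~\ref{l.volume} shows that $\tmix\to\infty$ and $k=O(\tmix)$. So the right side of \eqref{e.window} is $O(\sqrt{\trel\tmix})$, and (ii) implies (i).

If (i) holds, then for each fixed $\e$, Lemma~\ref{l.basic} gives $(\trel-1)\log(1/2\e)\le(1+o(1))\tmix$. Letting $\e\to0$ gives (ii).

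By \eqref{e.order} and Lemma~\ref{l.dual}, the three quantities
\begin{equation}\label{e.ratio}
\tmix/\trel,\qquad\eta^2\ell_1^2,\qquad\max_j\,(\ell_1/\ell_j)^2\log(j+1)
\end{equation}
have bounded ratios along the sequence. Thus (ii) and (iii) are equivalent.

If $m$ nontrivial characters have length at most $R\ell_1$, then the last quantity in \eqref{e.ratio} is at least $R^{-2}\log(m+1)$. By Lemma~\ref{l.dual}, every character with $\gamma(\chi)=\gamma_1$ has length at most $\pi\ell_1/2$. This proves the corollary.
\end{proof}

\section{Examples}\label{s.examples}

We first show that the hypothesis on $k$ is needed. We then verify condition (iii) in three families, twice by symmetry and once by exhibiting short dual vectors.

\subsection*{Slightly more than logarithmic degree}

The idea is to place Pak's example in a small factor of a large group that otherwise mixes quickly.

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
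Fix $a\ge2$, and put $\rho=\lceil\sqrt{\log a}\,\rceil$ and $w=2^a\rho$. Let $G=\F_2^a\times\F_2^b$ with $b$ large.

Choose a set $B$ of $4^ab$ nonzero elements of $\F_2^b$ on which every nontrivial character has average of modulus at most $1/2$. Independent uniform samples give such a set with probability tending to $1$ as $b\to\infty$, by Hoeffding's inequality and a union bound. Let $U$ be any set of $w$ nonzero elements of $\F_2^b$. Take as generators
\[
\big(\{0\}\times B\big)\;\cup\;\big((\F_2^a\setminus\{0\})\times\{0\}\big)\;\cup\;\big(\{e_1,\ldots,e_a\}\times U\big).
\]
These are distinct involutions. The number of them outside $\{0\}\times B$ does not depend on $b$, so $k\le3\cdot4^a\log|G|$ for large $b$.

A character that is nontrivial on $\F_2^b$ has $|\widehat\mu|\le1/2+o(1)$ as $b\to\infty$. A character of $\F_2^a$ of Hamming weight $j\ge1$ has $\widehat\mu=1-(2^a+2jw)/k$. Thus, for large $b$ and in either version of time,
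\[ \trel\le\frac{k2^{-a}}{2\rho}. \]

Now let $t_\sigma=\sigma\lceil k2^{-a}\rceil$ for $\sigma\in\{1,2\}$, and let $b\to\infty$. With probability tending to $1$, at least $b$ steps from $\{0\}\times B$ occur by time $t_\sigma$. Given their number and all the other steps, their sum is then within total variation distance $2^{-b/2}$ of uniform on $\F_2^b$. So, up to $o(1)$, $d(t_\sigma)$ is the distance from uniformity of the first coordinate.

The numbers of uses of the remaining generators converge to independent Poisson variables of mean $\sigma2^{-a}$. In the limit, the generators of the second kind contribute a mixture of $\delta_0$, with weight $e^{-\sigma}$, and the uniform distribution on $\F_2^a$. Those of the third kind contribute $a$ independent bits of bias $e^{-2\sigma\rho}$. Hence $d(t_\sigma)\to e^{-\sigma}D_{a,\sigma}$, where $D_{a,\sigma}$ is the distance of these bits from uniformity. Since $\sqrt a\,e^{-2\sigma\rho}\to\infty$, Chebyshev's inequality for the number of ones shows that $D_{a,\sigma}\to1$ as $a\to\infty$.

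Finally let $a\to\infty$. Choose $b=b(a)$ so large that the above errors tend to zero and $\omega(|G|)\ge3\cdot4^a$. Then $d(t_1)\to e^{-1}$ and $d(t_2)\to e^{-2}$. Eventually $\tmix(0.9)\le t_1$ and $\tmix(0.1)\ge2t_1$, so there is no cutoff. Also $\tmix\ge t_1\ge2\rho\,\trel$, so (ii) holds. Lemmas~\ref{l.dual} and~\ref{l.basic} then give (iii).
\end{proof}

\subsection*{Multiplicative subgroups}

Let $G=\Z/p\Z$ with $p$ prime, and let the generators be the elements of a subgroup of $(\Z/p\Z)^\times$ of order $k$. This subgroup acts freely on the nontrivial characters and preserves $\widehat\mu$. So every nontrivial eigenvalue has multiplicity at least $k$. By Corollary~\ref{c.mult}, the walk has cutoff whenever $k\to\infty$ and $k=O(\log p)$. No estimate of the eigenvalues, which are normalized Gauss periods, is required.

\subsection*{Sandpiles on vertex-transitive graphs}

Let $\Gamma$ be a connected simple graph with vertex set $V$ of size $n$, Laplacian $\Delta$, maximum degree $r$ and sink $s$. We recall the setting of \cite[\S\S2--3]{JLP}. On recurrent states, the sandpile chain is the random walk on
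\[ G=\{z\in\Z^V : \textstyle\sum_vz(v)=0\}\big/\Delta\Z^V \]
with the $k=n$ generators $\delta_v-\delta_s$. One generator is zero, so the walk is aperiodic. The order of $G$ is the number of spanning trees of $\Gamma$.

The characters of $G$ correspond to \emph{multiplicative harmonic functions}, taken up to a constant factor. These are the functions $h=e^{2\pi ix}$ with $x\in\R^V$ and $\Delta x\in\Z^V$. In discrete time, $\gamma(h)=1-\frac1n|\sum_vh(v)|$. We use the following observation from \cite{JLP}:
\begin{equation}\label{e.arc}
\text{if $\Delta x\in\Z^V$ and $\max x-\min x<1/r$, then $x$ is constant.}
\end{equation}
Indeed, the entries of $\Delta x$ are then integers of modulus less than $1$.

If $\Gamma$ is $\kappa$-edge-connected, then
\begin{equation}\label{e.trees}
|G|\ge(\kappa/2)^{n-1}.
\end{equation}
This is a weak form of a bound of Ok and Thomassen \cite{OT}. For a proof, note that a $\kappa$-edge-connected loopless multigraph on $n\geq2$ vertices has at least $\kappa n/2$ edges. Some edge therefore lies in at most a fraction $2/\kappa$ of the spanning trees. Contract it, delete loops, and use induction.

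A connected vertex-transitive graph of degree $r$ is $r$-edge-connected \cite[Lemma~3.3.3]{GR}. So in both parts of Theorem~\ref{t.sandpile} we have $k=O(\log|G|)$, and hence $k=O(\tmix)$. By \eqref{e.window}, it remains to show that $\tmix/\trel$ is at least of order $\log n$.

\begin{proof}[Proof of Theorem~\ref{t.sandpile}(a)]
Choose a nonconstant $h$ with $\gamma(h)=\gamma_1$. The automorphism group of $\Gamma$ permutes the characters and preserves $\gamma$. Let $A$ be the stabilizer of the character given by $h$, and let $m$ be the index of $A$. Then $\gamma_1=\cdots=\gamma_m$. By \eqref{e.order} and Lemma~\ref{l.dual},
\begin{equation}\label{e.bigorbit}
\tmix/\trel\ge c\log(m+1).
\end{equation}

We claim that $\gamma_1\ge1/(4mr^2)$. Each element of $A$ multiplies $h$ by a constant. If one of these constants is not $1$, then $\sum_vh(v)=0$ and $\gamma_1=1$. Otherwise $h$ is constant on the orbits of $A$, each of which has at least $n/m$ vertices.

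In the latter case fix a vertex $v_0$. By \eqref{e.arc}, some value $h(v_1)$ is at angular distance at least $\pi/r$ from $h(v_0)$, so $|h(v_0)-h(v_1)|\ge2/r$. Every value $h(u)$ is then at distance at least $1/r$ from $h(v_0)$ or from $h(v_1)$. Therefore
\[
2\gamma_1\ge1-\Big|\frac1n\sum_vh(v)\Big|^2=\frac1{2n^2}\sum_{u,v}|h(u)-h(v)|^2\ge\frac1{2mr^2},
\]
which proves the claim.

By \eqref{e.trees}, $(|G|/8)^{1/n}\ge\frac r2(4r)^{-1/n}$. Since $3\le r<n$, this exceeds $1+r/8$ for large $n$. Lemma~\ref{l.volume} now gives $\tmix\ge cr^2n$, and so $\tmix/\trel\ge cn/m$. Use this bound when $m\le\sqrt n$, and \eqref{e.bigorbit} otherwise.
\end{proof}

\subsection*{Sandpiles on expanders}

\begin{proof}[Proof of Theorem~\ref{t.sandpile}(b)]
For $v\in V$, let $x_v$ be the solution of $\Delta x_v=\delta_v-\delta_s$ with mean zero. These are the dual vectors that \cite{JLP} uses to bound the gap from above. They satisfy $\|x_v\|_2^2\le2/(\alpha r)^2$.

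The $n$ characters $e^{2\pi ix_v}$ are distinct. If not, then $\Delta z=\delta_u-\delta_v$ for some $u\ne v$ and some integer vector $z$. Sum this equation over the set where $z$ is largest. The left side gives at least the number of edges leaving that set, which is at least $3$. The right side gives at most $1$, a contradiction.

Hence $\ell_{n-1}^2\le2/(\alpha r)^2$. By \eqref{e.arc}, any lift of a nontrivial character has two entries that differ by at least $1/r$, so $\ell_1^2\ge1/(2r^2)$. The last quantity in \eqref{e.ratio} is therefore at least $\frac14\alpha^2\log n$.
\end{proof}

For fixed $r\ge3$, a uniform random $r$-regular graph satisfies the hypothesis of (b) with probability tending to one \cite{F08,W99}.

\subsection*{Where does the cutoff occur?}

Our method leaves two questions open.

\begin{enumerate}
\item[1.] In the setting of Theorem~\ref{t.main}, which invariant of $\Lambda$ gives the cutoff time up to a factor $1+o(1)$?
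\item[2.] The proof of \eqref{e.weights} uses commutativity. Does some form of Theorem~\ref{t.renyi} hold on nilpotent groups of bounded class?
\end{enumerate}

\end{document}
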